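\documentclass[10pt,conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wtil}{\widetilde}
\newcommand{\Pn}{P_N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Linear Decoding for Compound Channels with Arbitrary Codes: the Very Noisy Mismatch Capacity within a Factor of Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mismatch capacity is the highest rate at which some code can be decoded reliably by maximizing a given additive metric. We give a single-letter formula that determines it within a factor of two in the very noisy limit, for all finite alphabets, all metrics and all compact compound sets. The formula is achieved by superposition coding with many layers, and no code achieves more than twice its value. The factor two cannot be lowered. In the same regime, the random coding rate and the genie-based single-letter upper bound can each be off by an unbounded factor.

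When the $K$ metrics of a generalized linear decoder are chosen together with the code, we find the very noisy capacity exactly. In particular, a linear decoder achieves the very noisy compound capacity only on one-sided sets, whatever code is used, as suggested by Abbe and Zheng.
\end{abstract}

\section{Introduction}

Let $W$ be a discrete memoryless channel from a finite alphabet $\X$ to a finite alphabet $\Y$, known only to belong to a compact set $S$. The capacity of this compound channel is $\max_P\min_{W\in S}I(P,W)$ \cite{BBT}. A \emph{linear decoder} with metric $d:\X\times\Y\to\mR$ selects the codeword $x$ with the largest score
$$d^n(x,y)=\sum_{i=1}^n d(x_i,y_i),$$
and a \emph{generalized linear decoder} uses the largest of $K$ such scores. We ask which rates these decoders support when the code is unrestricted. For one channel and one metric this is the mismatch capacity problem \cite{CN,MKLS}, for which no single-letter solution is known; see \cite{survey,Sca26} for its status.

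Abbe and Zheng \cite{AZ} studied these decoders with random codes. They showed that a linear decoder achieves capacity on the sets they called one-sided, and that $K$ metrics suffice on a union of $K$ such sets. Their guide was the very noisy limit, in which channels and metrics become vectors and the random coding rate becomes the squared length of a projection. They also suggested that one-sidedness is necessary in this limit.

Random codes, however, are not optimal for a mismatched decoder. Their rate, called the LM rate \cite{Hui,CK}, can be improved by coding over product alphabets \cite{CN}, by multiple-access codes \cite{Lap} and by superposition coding \cite{SB15,SMG}. A related wide-band limit was studied in \cite{GLT}. On the converse side, single-letter upper bounds were obtained in \cite{KG,SB22} by comparing $W$ with an auxiliary channel, and were tightened by the genie bound of Somekh-Baruch \cite{SBgenie}. To our knowledge, no pair of single-letter bounds was known to agree within a universal constant factor, even for very noisy channels.

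We provide such a pair. The main results are as follows.
\begin{itemize}
\item We replace the single projection of \cite{AZ} by a sum of projections, one for each layer of a superposition code. The best such sum, $\Phi$, is achievable, and no code of any kind achieves more than $2\Phi$ (Theorem~\ref{main}).
\item Both constants are best possible. On one family of channels, indexed by an integer $Q$, the normalized capacity is $\log Q+O(1)$, while $\Phi=\frac12\log Q+O(1)$ and the LM rate is at most $1$. On a second family our upper bound is at most $\log Q+O(1)$, while the genie bound is at least $Q/20$ (Propositions~\ref{sharp} and \ref{genie}).
\item We determine exactly the best very noisy rate over all codes and all decoders with $K$ metrics. It is achieved by the decoder of \cite{AZ}, applied to the best cover of $S$ by $K$ convex sets. The case $K=1$ gives the necessity of one-sidedness (Theorem~\ref{kmetrics}).
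\end{itemize}

The main difficulty is to find layers in a code that has no visible structure. We create them by revealing the codeword gradually through Gaussian noise. At each time we draw a competing codeword from the posterior, and we build the channel noise from both the past and the future of the observation, so that it favors this competitor. The resulting inequality, Lemma~\ref{key}, is the new step. Drawing the competitor from a genie's list is the idea of \cite{SBgenie}. The observation process is that of the I--MMSE identity \cite{Dun,GSV} and of stochastic localization \cite{Eld}. Estimation errors integrated over the signal-to-noise ratio were recently used to bound Gaussian suprema in \cite{Zad,PZ}.

Our capacity results concern the very noisy limit only, and for a prescribed metric we do not determine the exact value. We begin with three lemmas that hold for all channels.

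\section{Linear Decoders and Arbitrary Codes}

Logarithms are natural, and a tie counts as a decoding error.

\begin{definition} {\bf Capacity with Given Metrics}\\
$C(S;d_1,\dots,d_K)$ is the supremum of the rates $R$ for which there are codes of length $n\to\infty$, with at least $e^{nR}$ codewords, whose average error probability under the score $\max_k d_k^n(x,y)$ tends to $0$ uniformly over $S$. Its supremum over all choices of $K$ metrics is $C_K(S)$.
\end{definition}

The first lemma is the known random coding bound, with a uniform input. We recall why one code serves all of $S$.

\begin{lemma}\label{rc} {\bf Random Coding} \cite{Hui,CK,MKLS}\\
Let the input alphabet be $\{1,\dots,N\}$, let $s>0$, and put
$$j(m,y)=\log N-\log\sum_{m'}e^{s(d(m',y)-d(m,y))}.$$
Then $C(S;d)\ge\inf_{W\in S}\E\, j(m,Y)$, where $m$ is uniform and $Y\sim W(\cdot|m)$. This rate is achieved by constant composition codes.
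\end{lemma}
\begin{IEEEproof}
Draw codewords of length $\ell$ independently from the uniform type class. If the transmitted and received words have joint type $\nu$, Markov's inequality shows that another codeword ties or wins with probability at most $(\ell+1)^N\exp(-\ell\,\E_\nu j)$. The error probability given $\nu$ does not depend on $W$, and there are polynomially many types. So, for $\eta>0$, some code of rate $R$ has vanishing error probability given any $\nu$ with $\E_\nu j\ge R+\eta$. If $R+2\eta\le\inf_W\E j$, the joint type has this property with probability tending to one, uniformly in $W$.
\end{IEEEproof}

\begin{lemma}\label{reg} {\bf Regular Codes}\\
Let $0<R<C(S;d_1,\dots,d_K)$ with $S$ finite. There are a map $\kappa:S\to\{1,\dots,K\}$ and a sequence of constant composition codes $\Cc$, with $\lceil e^{nR}\rceil$ codewords and compositions converging to some $P$, such that the following holds. If any $x\in\Cc$ is sent over any $W\in S$, and $d=d_{\kappa(W)}$, then $x$ is the unique maximizer of $d^n(\cdot,\bY)$ with probability at least $1/(2K)$, and
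\begin{equation}\label{slack}
\E\max_{x'\in\Cc}\,[d^n(x',\bY)-d^n(x,\bY)]=O(\sqrt n),
\end{equation}
uniformly in $x$.
\end{lemma}
\begin{IEEEproof}
Start with reliable codes of rate above $R$. Deleting codewords only helps the remaining ones. Delete the vanishing fraction whose error probability exceeds $1/2$ under some $W\in S$. A correctly decoded codeword is the unique maximizer of some $d_k^n$. Hence for each $x$ and $W$ one index $k$ has this property with probability at least $1/(2K)$. Keep $\lceil e^{nR}\rceil$ codewords that share their composition and their map $W\mapsto k$, and pass to a subsequence.

The maximum $F$ in \eqref{slack} has bounded differences in the independent letters $Y_i$, so $\mathrm{Var}\,F=O(n)$ by the Efron--Stein inequality. Since $F=0$ with probability at least $1/(2K)$, we have $(\E F)^2\le 2K\,\mathrm{Var}\,F$.
\end{IEEEproof}

Call two inputs $a,a'$ \emph{equivalent} for $d$ if $d(a,\cdot)-d(a',\cdot)$ is constant. The next lemma adapts the genie argument of \cite{SBgenie} to side information and to several channels.

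\begin{lemma}\label{aux} {\bf Auxiliary Channel}\\
Take the codes of Lemma~\ref{reg}. Let $W_1,\dots,W_q\in S$ be assigned the same metric $d$ by $\kappa$. Let $V$ be a channel from $\X$ to $\Y$ and $\theta\in(0,1)$, such that each $\Theta_j=W_j-(1-\theta)V$ has nonnegative entries. Suppose that a convex combination $\Theta$ of the $\Theta_j$ satisfies
\begin{equation}\label{auxcond}
\sum_b[\Theta(b|a)-\Theta(b|a')]\,[d(a,b)-d(a',b)]<0
\end{equation}
for all inequivalent $a,a'$. Let $\bX$ be uniform on $\Cc$, let $A$ be any side information, and let $\hat{\bY}$ be the output of $V$ with input $\bX$, independent of $A$ given $\bX$. Then
$$H(\bX|A)\le\sum_{i=1}^n I(X_i;\hat Y_i|A)+o(n).$$
\end{lemma}
\begin{IEEEproof}
Let $\bX'$ be a conditionally independent copy of $\bX$ given $(A,\hat{\bY})$. Fix $j$. Independently for each $i$, set $Y_i=\hat Y_i$ with probability $1-\theta$, and otherwise draw $Y_i$ from $\Theta_j(\cdot|X_i)/\theta$. Given $\bX$, the word $\bY$ is an output of $W_j$. By exchangeability $\E\,d(X_i',\hat Y_i)=\E\,d(X_i,\hat Y_i)$, so \eqref{slack} gives
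$$\sum_i\E\sum_b\Theta_j(b|X_i)\,[d(X_i',b)-d(X_i,b)]\le O(\sqrt n).$$
Average over $j$ and symmetrize in $(\bX,\bX')$. By \eqref{auxcond}, the expected number of positions where $X_i$ and $X_i'$ are inequivalent is $O(\sqrt n)$.

Two codewords of the same composition that are equivalent in every position always tie, so $\Cc$ contains no such pair. Fano's inequality, applied to the equivalence class in each position, now gives $H(\bX|A,\hat{\bY})\le H(\bX|\bX')=o(n)$. Finally $I(\bX;\hat{\bY}|A)\le\sum_iI(X_i;\hat Y_i|A)$, because $V$ is memoryless.
\end{IEEEproof}

\section{The Local Geometry of Layers}

We use the very noisy (VN) model of \cite{AZ}. Fix a positive distribution $\Pn$ on $\Y$. Let $\Hc$ be the space of functions on $\Y$ with mean zero under $\Pn$, with inner product $\ip fg=\sum_b\Pn(b)f(b)g(b)$. A \emph{direction} is a map $L:\X\to\Hc$, with entries $L(a,b)$. A nonempty compact set $\Sc$ of directions defines, for small $\eps$, the compound set
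$$S_\eps=\{\Pn(1+\eps L):L\in\Sc\}.$$
For an input distribution $P$, write $\wtil L=L-\sum_aP(a)L(a)$ and $\ip{L}{L'}_P=\sum_aP(a)\ip{L(a)}{L'(a)}$. Taylor expansion gives, uniformly in $P$ and in bounded $L$,
\begin{equation}\label{mi}
I(P,\Pn(1+\eps L))=\tfrac{\eps^2}{2}\|\wtil L\|_P^2+O(\eps^3).
\end{equation}
We normalize rates by $\eps^2$, whereas \cite{AZ} uses $\eps^2/2$.

\begin{definition} {\bf Direction of a Metric}\\
Metrics $d_\eps$ have direction $M$ if $d_\eps(a,b)=\gamma_\eps M_\eps(a,b)+\alpha_\eps(a)+\beta_\eps(b)$, where $\gamma_\eps>0$, $M_\eps=M+O(\eps)$ is a direction, and $M_\eps(a)=M_\eps(a')$ whenever $M(a)=M(a')$.
\end{definition}

Every fixed metric has a direction, obtained by centering its rows. The likelihood metric $\log(\Pn(1+\eps M))$ used in \cite{AZ} has direction $M$. On a constant composition code, $d_\eps$ and $M_\eps$ make the same decisions.

Fix $\Sc$ and $M$. Let $X$ be a random input and $U$ an auxiliary variable, with values in a standard Borel space. Let $X'$ be a conditionally independent copy of $X$ given $U$. The signal and the noise variance that remain once $U$ is known are
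$$c(U)=\min_{L\in\Sc}\E\ip{L(X)}{M(X)-M(X')},\qquad v(U)=\E\|M(X)-\E[M(X)|U]\|^2 .$$
By symmetry, the first expectation equals $\frac12\E\ip{L(X)-L(X')}{M(X)-M(X')}$, and $v(U)=\frac12\E\|M(X)-M(X')\|^2$. Choose $\bar s\ge0$ such that
\begin{equation}\label{sbar}
\ip{L(a)-L(a')}{M(a)-M(a')}\le\bar s\,\|M(a)-M(a')\|^2
\end{equation}
for all $L\in\Sc$ and all $a,a'$. Then $c(U)\le\bar s\,v(U)$.

\begin{definition} {\bf Layered Rate}\\
A \emph{layering} consists of a random input $X$ and variables $U_0,\dots,U_r$, such that each $U_{k-1}$ is a function of $U_k$, and $X$ is a function of $U_r$. The layered rate is the supremum over all layerings
\begin{equation}\label{phi}
\Phi(\Sc,M)=\sup\int_0^\infty\max_{0\le k\le r}\,[\,c(U_k)-s\,v(U_k)\,]\,ds .
\end{equation}
\end{definition}

The integrand is nonnegative, since $c(U_r)=v(U_r)=0$, and it vanishes for $s\ge\bar s$. Put
$$b_k=v(U_{k-1})-v(U_k),\qquad s_k=\frac{c(U_{k-1})-c(U_k)}{b_k}.$$
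We call a layering \emph{ordered} if every $b_k$ is positive and $0<s_1<\dots<s_r$.

\begin{lemma}\label{ordered}
$\Phi(\Sc,M)$ is the supremum of $\frac12\sum_{k=1}^r s_k^2b_k$ over ordered layerings.
\end{lemma}
\begin{IEEEproof}
The integrand $\psi$ in \eqref{phi} is convex and piecewise linear. Keep one layer for each linear piece on $(0,\infty)$, using $U_r$ for the last piece. This does not change $\psi$. Since $v(U_k)$ is nonincreasing in $k$, the result is ordered. For an ordered layering, $\psi$ has slope $-v(U_{k-1})$ on $(s_{k-1},s_k)$, where $s_0=0$. Hence $\int\psi\,ds=-\int s\psi'(s)\,ds=\frac12\sum_ks_k^2b_k$.
\end{IEEEproof}

This is a sum of projections. For $\Sc=\{L\}$, let $L_k=\E[L(X)|U_k]-\E[L(X)|U_{k-1}]$, and define $M_k$ in the same way. Then
$$s_k^2b_k=\frac{(\E\ip{L_k}{M_k})^2}{\E\|M_k\|^2}.$$
With $U_0$ constant and $U_1=X$, we recover the VN form of the LM rate \cite[Proposition 1]{AZ}.

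\noindent{\it Remark:} $\Phi$ is approximated by finite-dimensional optimizations, with an explicit error. Keep only the last layer and the maximizers at $s=i\bar s/r$, for $0\le i<r$. This loses at most $\bar s^2\max_a\|M(a)\|^2/(2r)$. The value then depends only on $r$ matrices $\E[P_{X|U_k}P_{X|U_k}^{\mathsf T}]$, so Carath\'eodory's theorem bounds the alphabets of the $U_k$ in terms of $r$ and $|\X|$.

\section{Linear Decoding with Arbitrary Codes: the Very Noisy Case}

\subsection{The Results}

For metrics $d_\eps$ with direction $M$, let $\underline C$ and $\overline C$ be the lower and upper limits of $C(S_\eps;d_\eps)/\eps^2$ as $\eps\to0$. Our main theorem bounds both.

\begin{theorem}\label{main}
For all finite alphabets, every compact $\Sc$ and every $M$,
$$\Phi(\Sc,M)\ \le\ \underline C\ \le\ \overline C\ \le\ 2\,\Phi(\Sc,M).$$
\end{theorem}

The lower bound is exact for a matched decoder, $\Sc=\{M\}$, by \eqref{mi}. The constant in the upper bound is also best possible.

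\begin{proposition}\label{sharp}
For every integer $Q\ge2$ there are a single direction $L$ and a metric $M$ for which
$$\underline C\ge\log Q-1,\qquad \Phi\le\tfrac12\log(8eQ),$$
while the VN LM rate is at most $1$ for every input distribution.
\end{proposition}

The genie bound \cite[Theorem 1]{SBgenie} is $B(W;d)=\max_P\min I(X;Z)$. The minimum is over channels $P_{YZ|X}$ with $Y$-marginal $W$ and finite output $Z$, subject to the following condition: $\E\,d(X',Y)\ge\E\,d(X,Y)$ whenever $U$ is generated from $(X,Z)$ and $X'$ is drawn afresh from the law of $X$ given $(U,Z)$.

\begin{proposition}\label{genie}
For every integer $Q\ge2$ there are $L$ and $M$, on $Q+1$ inputs, for which $\overline C\le\log(8eQ)$ and
$$\liminf_{\eps\to0}\ \eps^{-2}B(\Pn(1+\eps L);M)\ge Q/20 .$$
\end{proposition}

When the metrics can be designed, there is no gap. In the next theorem they may depend on $\eps$ in any way.

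\begin{theorem}\label{kmetrics}
For every compact $\Sc$ and every $K$,
\begin{equation}\label{gammaK}
\lim_{\eps\to0}\frac{C_K(S_\eps)}{\eps^2}=\sup_P\ \sup_{\Sc=\Sc_1\cup\dots\cup\Sc_K}\ \min_k\ \inf_{L\in\mathrm{conv}\,\Sc_k}\tfrac12\|\wtil L\|_P^2 .
\end{equation}
For $K=1$, this equals the VN compound capacity $\max_P\min_{L\in\Sc}\frac12\|\wtil L\|_P^2$ if and only if $\Sc$ is one-sided for some optimal $P$. That is, a minimizer $L_\Sc$ of $\|\wtil L\|_P$ over $\Sc$ satisfies $\ip{\wtil L}{\wtil L_\Sc}_P\ge\|\wtil L_\Sc\|_P^2$ for all $L\in\Sc$.
\end{theorem}

\subsection{Proofs: from Layers to Codes}

We first turn any finite family of random inputs into an achievable rate.

\begin{lemma}\label{inner}
Let $X_1,\dots,X_N$ be random inputs with any joint law. Let $(G_m)$ be centered Gaussian with $\E\,G_mG_{m'}=\E\ip{M(X_m)}{M(X_{m'})}$. For $T>0$ put
$$F_L(m,m')=\sqrt T\,(G_{m'}-G_m)-T\,\E\ip{L(X_m)}{M(X_m)-M(X_{m'})}.$$
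Then, for every $s>0$,
$$\underline C\ge\frac1T\Big(\log N-\max_{L\in\Sc,\,m}\E\log\sum_{m'}e^{sF_L(m,m')}\Big).$$
\end{lemma}
\begin{IEEEproof}
Let $\ell=\lceil T/\eps^2\rceil$. Choose an $N\times\ell$ array $(x_{m,i})$ of inputs whose empirical column distribution tends to the law of $(X_1,\dots,X_N)$ as $\eps\to0$. Use its rows as the $N$ input letters in Lemma~\ref{rc}. Since the codes of that lemma have constant composition, we may score row $m$ by $\eps\sum_iM_\eps(x_{m,i},Y_i)$.

Suppose row $m$ is sent over a direction $L_\eps\in\Sc$, where $L_\eps\to L$. The vector of score differences is a sum of $\ell$ independent terms of size $O(\eps)$. Its mean and covariance converge to those of $F_L(m,\cdot)$, so it converges to $F_L(m,\cdot)$ in law. The function $\log\sum\exp$ is Lipschitz and second moments are bounded, so the expectations converge too. Compactness makes the convergence uniform over $\Sc$. Divide the rate of Lemma~\ref{rc} by $\ell\eps^2$.
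\end{IEEEproof}

\begin{IEEEproof}[Proof of the lower bound in Theorem~\ref{main}]
Take an ordered layering with $r\ge1$. Form a tree of depth $r$ in which every node of depth $k-1$ has $N_k=\lceil\exp(Ts_k^2b_k/2)\rceil$ children. Give the root a copy of $U_0$. Given the value at a node of depth $k-1$, give its children independent values drawn from the law of $U_k$ given $U_{k-1}$. Each leaf $m$ determines an input $X_m$.

If the last common ancestor of $m$ and $m'$ has depth $k-1$, then $X_m$ and $X_{m'}$ are conditionally independent copies given $U_{k-1}$. Hence
$$F_L(m,m')\le\sqrt T(G_{m'}-G_m)-Tc(U_{k-1})\quad\text{for all }L\in\Sc,$$
and $\E\,G_mG_{m'}=\E\|\E[M(X)|U_{k-1}]\|^2$. Up to a term common to all leaves, $G_m$ is therefore the sum of independent centered Gaussians $g_w$ over the nodes $w$ on the path to $m$, with variance $b_k$ at depth $k$. This is Derrida's generalized random energy model \cite{Der}, and we bound it by the standard recursion.

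Set $\Lambda=0$ at the leaves and, for $w$ of depth $k-1$,
$$\Lambda(w)=\frac1{s_k}\log\sum_{w'\text{ child of }w}e^{s_k(\sqrt T g_{w'}+\Lambda(w'))}.$$
Since the $s_k$ increase, Jensen's inequality and backward induction give
\begin{equation}\label{grem}
\E\Lambda(w)\le\frac1{s_k}\log\E\,e^{s_k\Lambda(w)}\le\sum_{i\ge k}\Big(\frac{\log N_i}{s_i}+\frac{Ts_ib_i}2\Big)=Tc(U_{k-1})+O(1)
\end{equation}
as $T\to\infty$. Here we used $\sum_{i\ge k}s_ib_i=c(U_{k-1})$.

Fix a leaf $m$ and let $w$ be its ancestor of depth $k-1$. Put
$$\Xi_k=\frac1{s_r}\log\sum_{m'\text{ below }w}e^{s_r\sqrt T(G_{m'}-G_m)}-Tc(U_{k-1}).$$
Because $\ell_p$ norms decrease in $p$, the first term is at most $\Lambda(w)$ minus a centered Gaussian variable. So $\E\,\Xi_k\le O(1)$ by \eqref{grem}. The Gaussian Poincar\'e inequality gives $\mathrm{Var}\,\Xi_k=O(T)$. Grouping the leaves $m'\ne m$ by their last common ancestor with $m$, we obtain
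$$\E\log\sum_{m'}e^{s_rF_L(m,m')}\le\log(r+1)+s_r\sum_k\E\max(\Xi_k,0)=O(\sqrt T).$$
Lemma~\ref{inner} with $T\to\infty$ gives $\underline C\ge\frac12\sum_ks_k^2b_k$. Now apply Lemma~\ref{ordered}.
\end{IEEEproof}

\subsection{Proofs: from Codes to Layers}

We turn to the upper bound. Replacing $\Sc$ by a finite $\eta$-net contained in it cannot decrease the capacity. It increases each $c(U)$ by $O(\eta)$, and hence increases $\Phi$ by $O(\eta)$, since only $s\le\bar s$ matters in \eqref{phi}. We may thus assume that $\Sc$ is finite.

Fix a small $\eps$ and a rate $0<R<C(S_\eps;d_\eps)$, and take the codes $\Cc$ of Lemma~\ref{reg}. By \eqref{mi} and Shannon's converse, $R=O(\eps^2)$. Below, the constants in $O(\cdot)$ do not depend on $n$, $\eps$ or the code, and $o(\cdot)$ refers to $n\to\infty$ with $\eps$ fixed. Put $T=n\eps^2$ and define, in $\Hc^n$,
$$\mu(x)=\eps\,(M(x_1),\dots,M(x_n)),\qquad\lambda_L(x)=\eps\,(L(x_1),\dots,L(x_n)).$$
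The first step makes the noise Gaussian. It uses Lindeberg's method, applied to a maximum as in \cite{Cha}.

\begin{lemma}\label{lind}
Let $G$ be standard Gaussian in $\Hc^n$. There is a positive $\delta=O(\eps^{1/3})+o(1)$ such that, for all $x\in\Cc$ and $L\in\Sc$,
$$\E\max_{x'\in\Cc}\ip{\mu(x')-\mu(x)}{\lambda_L(x)+G}\le\delta T .$$
\end{lemma}
\begin{IEEEproof}
Send $x$ over $\Pn(1+\eps L)$. Define random vectors in $\mR^\X$ by
$$\zeta_i(a)=M_\eps(a,Y_i)-\eps\ip{L(x_i)}{M_\eps(a)},\qquad g_i(a)=\ip{M(a)}{G_i}.$$
Both are centered and have bounded third moments, and their covariances differ by $O(\eps)$. Let $h(x')=\eps\sum_i\ip{L(x_i)}{M(x_i')-M(x_i)}$. By \eqref{slack},
$$\E\max_{x'}\Big[h(x')+\sum_i\zeta_i(x_i')\Big]\le O(n\eps^2)+o(n).$$
With $\beta=\eps^{2/3}$, put
$$\Psi(z)=\frac1\beta\log\sum_{x'\in\Cc}\exp\Big(\beta h(x')+\beta\sum_iz_i(x_i')\Big).$$
This differs from the corresponding maximum by at most $\beta^{-1}\log|\Cc|=O(n\eps^{4/3})$. Its second and third partial derivatives are $O(\beta)$ and $O(\beta^2)$. By Taylor expansion, replacing one $\zeta_i$ by $g_i$ changes $\E\Psi$ by $O(\eps\beta+\beta^2)=O(\eps^{4/3})$. After $n$ replacements,
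$$\E\max_{x'}\Big[h(x')+\sum_ig_i(x_i')\Big]\le O(n\eps^{4/3})+o(n).$$
Multiply by $\eps$ and use $\E\ip{\mu(x)}G=0$.
\end{IEEEproof}

We now create the layers. Let $\bX$ be uniform on $\Cc$, let $B$ be an independent standard Brownian motion in $\Hc^n$, and observe
$$Z_t=t\,\mu(\bX)+B_t .$$
Let $J$ be an independent uniform position, and set $X=X_J$ and $U_t=(J,Z_{[0,t]})$. Write $c(t)=c(U_t)$ and $v(t)=v(U_t)$. Both are continuous in $t$, because the posterior of $\bX$ is a continuous function of $(t,Z_t)$. Also
$$Tv(t)=\E\big\|\mu(\bX)-\E[\mu(\bX)|Z_{[0,t]}]\big\|^2,$$
so Duncan's identity \cite{Dun,GSV} reads
\begin{equation}\label{duncan}
I(\bX;Z_{[0,t]})=\frac T2\int_0^tv(u)\,du .
\end{equation}

\begin{lemma}\label{key} {\bf Past and Future}\\
For all $0<t\le t_1$,
\begin{equation}\label{keyineq}
c(t)+\delta\ \ge\ \Big(t\,v(t)^2+\int_t^{t_1}v(u)^2\,du\Big)^{1/2}.
\end{equation}
\end{lemma}
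\begin{IEEEproof}
Let $\bX'$ be a conditionally independent copy of $\bX$ given $Z_{[0,t]}$. Continue the observation as if $\bX'$ had been sent. That is, with a fresh Brownian motion $B'$, set $Z'_u=Z_u$ for $u\le t$ and
$$Z'_u=Z_t+(u-t)\mu(\bX')+B'_u-B'_t\qquad(u\ge t).$$
Then $(\bX',Z')$ has the same law as $(\bX,Z)$. Let $m'_u=\E[\mu(\bX')|Z'_{[0,u]}]$. By the innovations theorem \cite{LS},
$$\hat B_u=Z'_u-Z_t-\int_t^um'_w\,dw\qquad(u\ge t)$$
is a standard Brownian motion independent of $Z_{[0,t]}$. It is a function of $(Z_{[0,t]},\bX',B')$, so it is conditionally independent of $\bX$ given $Z_{[0,t]}$. Together these facts show that $\hat B$ is independent of $(\bX,Z_{[0,t]})$, and hence of $(\bX,B_t)$.

Take a number $\rho_0$ and a continuous function $\rho$ with $\rho_0^2t+\int_t^{t_1}\rho^2=1$, and put
$$G=\rho_0B_t+\int_t^{t_1}\rho(u)\,d\hat B_u .$$
This vector is standard Gaussian and independent of $\bX$. Since $\bX'$ is a codeword, Lemma~\ref{lind} gives, for every $L\in\Sc$,
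$$\E\ip{\mu(\bX')}G\le\E\ip{\lambda_L(\bX)}{\mu(\bX)-\mu(\bX')}+\delta T .$$
The minimum of the right side over $L$ is $T(c(t)+\delta)$.

It remains to compute the left side. The pairs $(\bX',Z_t)$ and $(\bX,Z_t)$ have the same law, so
$$\E\ip{\mu(\bX')}{B_t}=\E\ip{\mu(\bX)}{Z_t}-t\,\E\ip{\mu(\bX')}{\mu(\bX)}=t\,\E\ip{\mu(\bX)}{\mu(\bX)-\mu(\bX')}=tTv(t).$$
Moreover $d\hat B_u=dB'_u+(\mu(\bX')-m'_u)\,du$, the motion $B'$ is independent of $\bX'$, and $\E\ip{\mu(\bX')}{\mu(\bX')-m'_u}=Tv(u)$. Therefore
$$\rho_0\,t\,v(t)+\int_t^{t_1}\rho(u)v(u)\,du\le c(t)+\delta .$$
Maximizing over $\rho_0$ and $\rho$ gives \eqref{keyineq}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the upper bound in Theorem~\ref{main}]
Let $t_1=(\bar s+1)^2$. We first show that little entropy is left at time $t_1$. Taking $t=t_1$ in \eqref{keyineq} and using $c\le\bar s\,v$, we get $v(t_1)\le\delta$.

Apply Lemma~\ref{aux} to any one channel $\Pn(1+\eps L)$ of $S_\eps$, with $A=Z_{[0,t_1]}$, $\theta=\frac12$ and $V=\Pn(1+\eps\sigma M)$, where $\sigma=2\bar s+2$. Here
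$$\Theta=\Pn\big(\tfrac12+\eps(L-(\bar s+1)M)\big),$$
which is nonnegative for small $\eps$. Inequivalent inputs have $M(a)\ne M(a')$. By \eqref{sbar}, the left side of \eqref{auxcond} is at most $\eps\gamma_\eps(-\|M(a)-M(a')\|^2+O(\eps))$, which is negative for small $\eps$. Bounding divergence by $\chi^2$-divergence, and using $V\ge\Pn/2$, gives
$$I(X_i;\hat Y_i|A)\le2\eps^2\sigma^2\,\E\|M(X_i)-\E[M(X_i)|A]\|^2 .$$
Hence $H(\bX|Z_{[0,t_1]})\le2\sigma^2Tv(t_1)+o(n)$. Adding \eqref{duncan} and dividing by $T$,
\begin{equation}\label{rate}
\frac R{\eps^2}\le\frac12\int_0^{t_1}v(u)\,du+2\sigma^2\delta+o(1).
\end{equation}

We next compare this integral with $\Phi$. For $0<t\le t_1$, let $s=\sqrt{t/2}$. Since $s^2/t+\int_t^\infty s^2u^{-2}\,du=1$, the Cauchy--Schwarz inequality and \eqref{keyineq} give
$$c(t)+\delta\ \ge\ s\,v(t)+s\int_t^{t_1}\frac{v(u)}u\,du .$$
Integrate over $0<s<\sqrt{t_1/2}$, using $s\,ds=dt/4$:
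$$\int_0^{\sqrt{t_1/2}}\big[c(2s^2)-s\,v(2s^2)\big]\,ds+\delta\sqrt{t_1/2}\ \ge\ \frac14\int_0^{t_1}\!\!\int_t^{t_1}\frac{v(u)}u\,du\,dt=\frac14\int_0^{t_1}v(u)\,du .$$
The variables $U_t$, for $t$ in any finite subset of $[0,t_1]$, followed by $(U_{t_1},X)$, form a layering. Since $c$ and $v$ are continuous, the first integral is at most $\Phi$. With \eqref{rate}, this yields $R/\eps^2\le2\Phi+O(\delta)+o(1)$. Letting $n\to\infty$, we obtain
$$C(S_\eps;d_\eps)/\eps^2\le2\Phi+O(\eps^{1/3}),$$
and the theorem follows.
\end{IEEEproof}

\subsection{Proofs: the Examples}

Both examples come from one construction. Let $\X$ be a finite subset of the Euclidean unit ball of $\mR^p$, with pairwise distances $|a-a'|\ge1/Q$. Take $|\Y|=p+|\X|+1$ and identify $\Hc$ isometrically with $\mR^p\oplus\mR^\X$. For $\tau>0$, with $(e_a)$ the standard basis of $\mR^\X$, set
$$M(a)=(a,\ \tau e_a),\qquad L(a)=\Big(0,\ -\frac1\tau\sum_{a'}|a-a'|\,e_{a'}\Big).$$
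Then $\ip{L(a)}{M(a)-M(a')}=|a-a'|$, so
$$c(U)=\E|X-X'|,\qquad v(U)\ge\tfrac12\E|X-X'|^2 .$$
The VN LM rate is $c^2/(2v)$ with $U$ constant, which is at most $1$. For $z\in\{0\}\cup[1/Q,2]$, the quantity $z-sz^2/2$ is at most $\min(2,1/(2s))$, and at most $0$ when $s\ge2Q$. Thus, for all $p$ and $\tau$,
\begin{equation}\label{phiex}
\Phi\le\int_0^{2Q}\min\Big(2,\frac1{2s}\Big)\,ds=\tfrac12\log(8eQ).
\end{equation}

\begin{IEEEproof}[Proof of Proposition~\ref{sharp}]
By comparing volumes, a maximal $1/Q$-separated subset of the ball has at least $Q^p$ points. Let $\X$ consist of $N=Q^p$ of them. Apply Lemma~\ref{inner} to the constant inputs $X_a=a$, so that the inner code is a repetition code. Then $G_a=a\cdot g+\tau g_a$, where $g\in\mR^p$ and the $g_a$ are independent standard Gaussians, and
$$F_L(a,a')=\sqrt T\,(a'-a)\cdot g-T|a-a'|+\tau\sqrt T\,(g_{a'}-g_a).$$
Let $\eta>0$, $T=(1+2\eta)^2p$ and $s=\eta^{-1}Q\log Q$. Omit the last term of $F_L$ for the moment.

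If $|g|\le(1+\eta)\sqrt p$, then $F_L(a,a')\le-\eta p/Q$ for all $a'\ne a$, so $\sum_{a'}e^{sF_L(a,a')}\le2$. The complementary event has probability at most $e^{-\eta^2p/2}$, and the logarithm of the sum never exceeds $\log N+2s\sqrt T|g|$. Hence $\max_a\E\log\sum_{a'}e^{sF_L(a,a')}<1$ for large $p$. By continuity this remains true with the last term restored, if $\tau$ is small. Therefore
$$\underline C\ge\frac{p\log Q-1}{(1+2\eta)^2p},$$
which exceeds $\log Q-1$ for small $\eta$ and large $p$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{genie}]
Take $p=1$ and $\X=\{0,1/Q,\dots,1\}$. The bound on $\overline C$ follows from Theorem~\ref{main} and \eqref{phiex}.

Let $X$ be uniform and let $P_{YZ|X}$ be admissible in the genie bound. Write $\pi_a=P_{Z|X=a}$, $\bar\pi=P_Z$ and $\pi_*(z)=\min_a\pi_a(z)$. Fix $z$ with $\pi_*(z)>0$ and neighboring points $a,a'$. Let $U$ reveal $X$, except when $Z=z$ and $X\in\{a,a'\}$. Admissibility gives
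$$\E[M(a,Y)-M(a',Y)\,|\,a,z]+\E[M(a',Y)-M(a,Y)\,|\,a',z]\le0 .$$
Let $f_a$ be the sum of $M(a)-M(a')$ over the neighbors $a'$ of $a$. Summing over neighboring pairs gives $\sum_a\E[f_a(Y)|a,z]\le0$. On the other hand, $\sum_a\E[f_a(Y)|a]=\eps\sum_a\ip{L(a)}{f_a}=2\eps$. Hence
$$2\eps\le\sum_{a,z}(\pi_a(z)-\pi_*(z))\,\E[f_a(Y)|a,z]\le\sum_a\Big(\sum_z\frac{(\pi_a(z)-\pi_*(z))^2}{\pi_a(z)}\Big)^{1/2}\E[f_a(Y)^2|a]^{1/2},$$
where terms with $\pi_a(z)=0$ are omitted. Pointwise in $z$,
$$\frac{(\pi_a-\pi_*)^2}{\pi_a}\le4(\sqrt{\pi_a}-\sqrt{\pi_*})^2\le8\sum_{a'}(\sqrt{\pi_{a'}}-\sqrt{\bar\pi})^2 .$$
The sum over $z$ of the right side is at most $8\sum_{a'}D(\pi_{a'}\|\bar\pi)=8(Q+1)I(X;Z)$.

As $\eps\to0$, $\sum_a\E[f_a(Y)^2|a]^{1/2}$ tends to $\sum_a\|f_a\|$. This sum tends to $2/Q$ as $\tau\to0$, because only the two endpoints contribute. So our lower bound on $I(X;Z)/\eps^2$ approaches $Q^2/(8(Q+1))$, which exceeds $Q/20$. Fix $\tau$ small enough.
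\end{IEEEproof}

\subsection{Proofs: Designing the Metrics}

\begin{IEEEproof}[Proof of Theorem~\ref{kmetrics}]
Let $\Gamma_K$ denote the right side of \eqref{gammaK}.

Achievability is due to \cite{AZ}. Given $P$ and a cover, let $W_k$ minimize $I(P,\cdot)$ over the closed convex hull of the $k$th part of $S_\eps$, and put $d_k=\log(W_k/PW_k)$, where $PW_k$ is the output law. First-order optimality gives $\sum_{a,b}P(a)W(b|a)d_k(a,b)\ge I(P,W_k)$ for all $W$ in that hull. This is the one-sided inequality, under which the metrics $d_k$ achieve $\min_kI(P,W_k)$ \cite[Theorem 1 and its proof]{AZ}. By \eqref{mi}, the lower limit in \eqref{gammaK} is at least $\Gamma_K$.

For the converse, let $\Sc'\subset\Sc$ be a finite $\eta$-net. Fix a small $\eps$, any metrics $d_1,\dots,d_K$, and $0<R<C(S_\eps;d_1,\dots,d_K)$. Lemma~\ref{reg}, applied to the channels of $\Sc'$, provides $P$ and $\kappa$. Fix $k$, let $L_1,\dots,L_q$ be the directions assigned to $d_k$, and let $\bar L$ be any convex combination of them. Let $M$ be $d_k$ with its rows centered, scaled by a positive constant so that $|M(a,b)|\le1$. For $0<\xi<1$, put
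$$\theta=\eps\Big(1+2\max_{L\in\Sc,\,a,\,b}|L(a,b)|\Big),\qquad V=\Pn\Big(1+\eps\,\frac{\bar L+\xi M}{1-\theta}\Big).$$
Then $\Theta_j=\Pn(\theta+\eps(L_j-\bar L-\xi M))\ge0$. The convex combination that defines $\bar L$ gives $\Theta=\Pn(\theta-\eps\xi M)$, which satisfies \eqref{auxcond}. Lemma~\ref{aux} with constant $A$, and the concavity of mutual information, give $R\le I(P,V)$. Letting $\xi\to0$ and using \eqref{mi},
$$R\le\tfrac{\eps^2}2\big\|\wtil{\bar L}\big\|_P^2+O(\eps^3),$$
with a constant that does not depend on the metrics. This holds for every $k$ in the range of $\kappa$ and every $\bar L$. Assign each $L\in\Sc$ to the part of its nearest net point. Convex combinations move by at most $\eta$, so $C_K(S_\eps)/\eps^2\le\Gamma_K+O(\eta)+O(\eps)$. This proves \eqref{gammaK}.

Finally, let $K=1$ and let $P$ attain $\Gamma_1$. If $\Gamma_1$ equals the compound capacity, then $P$ is optimal, and the minimum of $\|\wtil L\|_P$ over $\mathrm{conv}\,\Sc$ equals its minimum over $\Sc$. Thus $\wtil L_\Sc$ is the projection of the origin on the centered convex hull, and the projection inequality is $\ip{\wtil L}{\wtil L_\Sc}_P\ge\|\wtil L_\Sc\|_P^2$. Conversely, this inequality passes to the convex hull and forces $\|\wtil L\|_P\ge\|\wtil L_\Sc\|_P$ there.
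\end{IEEEproof}

\subsection{Discussions}

The two constructions explain the factor two. In the tree code, each layer exposes the decoder to new noise, and a competitor can gain from every layer below the point where it branches off. In the code of Proposition~\ref{sharp}, the same $p$ Gaussian variables act at every scale, so the single event $|g|<\sqrt T$ protects all scales. An exact formula for a prescribed metric would have to account for this reuse of noise, which $c$ and $v$ do not record.

The two theorems also separate the roles of the code and the decoder. If the metric is imposed, code design can improve on random coding by an unbounded factor. If the metrics can be designed, random codes are already optimal to first order.

\section{Conclusion}

We extended the local analysis of linear decoders from random codes to all codes. In the very noisy limit, the layered rate determines the mismatch capacity within a factor of two, and this factor is sharp. The best rate with $K$ designed metrics is given exactly by a convex covering problem. We leave open the exact limit for a prescribed metric, including whether $\underline C=\overline C$, and the extension of Lemma~\ref{key} to channels that are not very noisy.

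\end{document}
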